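\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\usq}{\overline{u_\infty^2}}
\newcommand{\IQ}{\iint_{Q_T}}
\newcommand{\LH}{L^2(0,T;H^1(\Omega))}

\title{A short proof of the incompressible limit of the Keller-Segel system
with volume-filling effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Zhang identified the limit, as the diffusion exponent $m$ tends to
infinity, of the porous medium Keller-Segel system with sensitivity $u(K-u)$.
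We give a short, self-contained proof of their two main theorems. The
\emph{complementarity relation} is read off from the limit equation, and one
energy inequality then gives the strong limit of the pressure. For the density,
we compare the solution with itself at two points before sending $m$ to
infinity. The two diffusion terms combine into a square, and no kinetic
formulation is needed. The argument does not distinguish $K\le1$ from $K>1$.
It therefore also gives the strong limit of the density for $K>1$, which He
and Zhang left open.
\end{abstract}

\noindent 2020 {\bf MSC.} 35Q92; 35K65; 35R35; 35B25; 35L65.

\section{Introduction}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $\mathcal C^1$ domain
with outer normal $\vec n$, and let $K>0$. This paper concerns the chemotaxis
system
\begin{equation}\label{ks}
\begin{cases}
\partial_tu_m=\Delta u_m^m-\nabla\cdot\big(u_m(K-u_m)\nabla c_m\big),
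 &x\in\Omega,\ t>0,\\
-\Delta c_m+c_m=u_m,&x\in\Omega,\ t>0,\\
\nabla u_m^m\cdot\vec n=\nabla c_m\cdot\vec n=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
with initial value $u_{m,0}$. Here $u_m$ is a density of cells and $c_m$ is the
signal that attracts them. The factor $K-u_m$ switches off the drift when the
available volume is filled \cite{PH}. We set
\[
P_m=\frac m{m-1}u_m^{m-1}\quad(\text{pressure}),\qquad
w_m=u_m^m,\qquad g(a)=a(K-a).
\]

He and Zhang \cite{HZ} studied \eqref{ks} as $m\to\infty$. For every $K>0$ they
obtained the strong limit of $\nabla P_m$ and the \emph{complementarity
relation}
\begin{equation}\label{cr}
P_\infty\big[\Delta P_\infty+(K-1)(1-c_\infty)\big]=0 .
\end{equation}
For $K\le1$ they also proved that $u_m$ converges strongly, to a solution of
the hyperbolic Keller-Segel system. Our purpose is to prove these results in a
simpler way.

\paragraph{Related studies.}
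The incompressible limit of tumor growth models was established in \cite{PQV},
and that of chemotaxis with linear sensitivity in \cite{CKY,HLP1,HLP2}. The
works \cite{LX,Da,HLP2} get the strong limit of the pressure gradient from an
energy argument. The pressure is characterized through the limit equation alone
in \cite{MRS,GKM} and in the appendix of \cite{HZ}. For a prescribed linear
drift, an $L^1$ theory of the limit based on local $BV$ estimates is developed
in \cite{Ig}.

The hyperbolic Keller-Segel system was solved in \cite{PD} by a rigidity theorem
for its kinetic formulation. This is the method of \cite{HZ}, and it is used
again in the recent work \cite{Zh}. A quantitative alternative for nonlinear
continuity equations, which compares a solution with its translates, is given
in \cite{BJ}.

\paragraph{Understanding the difficulties.}
The flux is nonlinear in $u_m$, and no uniform bound on $\nabla u_m$ is at hand.
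In \cite{HZ}, the strong limit of $\nabla w_m$ is proved first. It is
transferred to $\nabla P_m$ by splitting the range of the density, and
\eqref{cr} is then derived from the equation for $P_m$.

For the density, one writes a kinetic equation with a defect measure, identifies
the weak limit of $u_m\mathbf 1_{\xi<u_m}$, regularizes, and concludes with
rigidity and commutator estimates taken from \cite{PD}. The limiting kinetic
equation contains the term $\delta_{\xi=1}\Delta P_\infty$. It has no sign, and
this restricts the method to $K\le1$.

\paragraph{Strategies.}
We change the order of the steps in both parts. First, we obtain \eqref{cr} from
the limit equation, using no strong convergence of the pressure. Its integrated
form says that there is no loss in the basic energy inequality as $m\to\infty$.
The strong limit of $P_m$ follows at once.

Second, we compare $u_m(x,t)$ with $u_m(y,s)$ at fixed $m$. Both values obey the
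same pressure law, so the diffusion contributes a square of the good sign, which
we discard. Only then do we let $m\to\infty$. The two points become independent
in the limit, and merging them gives a linear Gr\"onwall inequality for the size
$W$ of the oscillations. The term $\Delta P_\infty$ never appears.

The individual tools are classical. The doubling of variables is due to
Kruzhkov \cite{Kr}, and its form for degenerate diffusion to Carrillo \cite{Ca};
see also \cite{KR,Ig}. Its use on Young measures goes back to DiPerna \cite{Di};
see \cite{EGHM} for the parabolic case. The cancellation that leaves only the
divergence of a Sobolev drift is that of DiPerna and Lions \cite{DL}. Our $W$
equals $2\int f(1-f)\,d\xi$, where $f$ is the limiting kinetic function of
\cite{PD,HZ}. The strong convergence of $u_m$ on the support of the pressure was
observed in \cite{HZ}. All these steps are proved below in the form we need.

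\begin{notation}
We fix $T>0$ and put $Q_t=\Omega\times(0,t)$, $\Gamma_T=\partial\Omega\times(0,T)$.
The norm of $L^2(Q_T)$ is $\|\cdot\|$. The dual of $H^1(\Omega)$ is $H^{-1}$,
with pairing $\langle\cdot,\cdot\rangle$. Constants $C$ do not depend on $m$,
and we take $m\ge3$. For $f\in H^{-1}$, $c=Sf$ denotes the solution of
\[
\int_\Omega(\nabla c\cdot\nabla\phi+c\phi)=\langle f,\phi\rangle
\qquad\text{for all }\phi\in H^1(\Omega).
\]
The map $S:H^{-1}\to H^1(\Omega)$ is an order preserving isometry, and $S1=1$.
\end{notation}

Like \cite{HZ}, we use the regularity estimate for the Neumann problem
\begin{equation}\label{ell}
\|Sf\|_{W^{2,q}(\Omega)}\le C_q\|f\|_{L^\infty(\Omega)},\qquad 1\le q<\infty .
\end{equation}
Remark~\ref{rem:ell} and Appendix~\ref{app:C1} explain its role on
$\mathcal C^1$ domains.

\paragraph{Initial assumptions.}
The hypotheses are those of \cite{HZ}. For some $\alpha\in(0,1)$,
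\begin{align}
&0\le u_{m,0}\le K,\qquad \|u_{m,0}\|_{L^1(\Omega)}\le\alpha|\Omega|,\label{a1}\\
&\|P_{m,0}\|_{L^1(\Omega)}\le C,\qquad
 P_{m,0}=\tfrac m{m-1}u_{m,0}^{m-1},\label{a2}\\
&u_{m,0}\to u_{\infty,0}\quad\text{in }L^1(\Omega).\label{a3}
\end{align}

\begin{definition}[Weak solution]
A weak solution of \eqref{ks} is a function $u_m\in\mathcal C([0,T];L^1(\Omega))$
with $0\le u_m\le K$, $u_m(0)=u_{m,0}$, $w_m\in\LH$ and
$\partial_tu_m\in L^2(0,T;H^{-1})$, such that, with $c_m=Su_m$,
\begin{equation}\label{weak}
\int_0^T\langle\partial_tu_m,\phi\rangle\,dt+\IQ\nabla w_m\cdot\nabla\phi
=\IQ g(u_m)\nabla c_m\cdot\nabla\phi
\end{equation}
for all $\phi\in\LH$.
\end{definition}

By density of test functions, the weak solutions of \cite{HZ} have these
properties. From now on, $(u_m)$ is any family of weak solutions.

\paragraph{Main results.}
The first theorem describes the limit of the pressure.

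\begin{theorem}[Complementarity relation]\label{th1}
Let $K>0$ and assume \eqref{a1}--\eqref{a3}. There are
$u_\infty,\usq\in L^\infty(Q_T)$, $P_\infty\in\LH$ and $c_\infty$, which lies in
$L^\infty(0,T;W^{2,q}(\Omega))$ for all $q<\infty$, such that along a
subsequence
\begin{align}
u_m\rightharpoonup u_\infty,\quad u_m^2&\rightharpoonup\usq
 &&\text{weakly-$*$ in }L^\infty(Q_T),\label{s1}\\
c_m&\to c_\infty&&\text{in }L^p(0,T;W^{1,p}(\Omega)),\ 1\le p<\infty,\label{s2}\\
u_m\sqrt{P_\infty}&\to\sqrt{P_\infty}&&\text{in }L^2(Q_T),\label{s3}\\
P_m&\to P_\infty&&\text{in }\LH.\label{s4}
\end{align}
The limit satisfies \eqref{cr} in $\mathcal D'(Q_T)$, and
\begin{equation}\label{hs}
\begin{cases}
\partial_tu_\infty=\Delta P_\infty
 -\nabla\cdot\big((Ku_\infty-\usq)\nabla c_\infty\big)
 &\text{in }\mathcal D'(Q_T),\\
-\Delta c_\infty+c_\infty=u_\infty,\quad 0\le u_\infty,\usq,c_\infty\le1
 &\text{a.e. in }Q_T,\\
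(1-u_\infty)P_\infty=0,\quad(1-u_\infty)\nabla P_\infty=0&\text{a.e. in }Q_T,\\
\nabla c_\infty\cdot\vec n=\nabla P_\infty\cdot\vec n=0&\text{on }\Gamma_T.
\end{cases}
\end{equation}
\end{theorem}

The boundary condition on $P_\infty$ has its usual variational meaning: the test
functions need not vanish on $\Gamma_T$, see \eqref{weaklim} and \eqref{crw}.
The second theorem concerns the density.

\begin{theorem}[Strong limit of density and hyperbolic Keller-Segel system]\label{th2}
For every $K>0$, along the subsequence of Theorem~\ref{th1},
\begin{equation}\label{s5}
u_m\to u_\infty\quad\text{in }L^p(Q_T),\qquad1\le p<\infty .
\end{equation}
In particular $\usq=u_\infty^2$ in \eqref{hs}. If $K\le1$, then $P_\infty=0$ and
\begin{equation}\label{hks}
\begin{cases}
\partial_tu_\infty+\nabla\cdot\big(u_\infty(K-u_\infty)\nabla c_\infty\big)=0
 &\text{in }\mathcal D'(Q_T),\\
-\Delta c_\infty+c_\infty=u_\infty,\quad0\le u_\infty\le K&\text{a.e. in }Q_T,\\
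\nabla c_\infty\cdot\vec n=0&\text{on }\Gamma_T.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{HZ}. There, \eqref{s5} is
obtained only for $K\le1$, and for $K=1$ the conclusion is $\nabla P_\infty=0$.
The convergence of $\nabla P_m$ is displayed in \cite{HZ} with the space $\LH$.
We read this as a misprint for $L^2(Q_T)$, which is what is proved there and is
contained in \eqref{s4}.
\end{remark}

\begin{remark}\label{rem:ell}
Estimate \eqref{ell} is classical for $\mathcal C^{1,1}$ boundaries
\cite[Section 2.4]{Gr}. On a $\mathcal C^1$ domain it is not automatic, but it is
already implied by the assertion $c_\infty\in L^\infty(0,T;W^{2,q}(\Omega))$ of
\cite{HZ}. Indeed, take $u_{m,0}=f$ with $0\le f\le\min\{K,\alpha\}$. Since
$c_\infty\in\mathcal C([0,T];H^1(\Omega))$, the assertion forces
$Sf=c_\infty(0)\in W^{2,q}(\Omega)$. Linearity and the closed graph theorem then
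give \eqref{ell}. So nothing is lost by using \eqref{ell}. In
Appendix~\ref{app:C1} we show that all the other assertions hold on every
bounded $\mathcal C^1$ domain, even if \eqref{ell} fails.
\end{remark}

\paragraph{Outline of the paper.}
Section~\ref{sec:p} contains the proof of Theorem~\ref{th1}, and
Section~\ref{sec:u} that of Theorem~\ref{th2}. Two standard lemmas are proved in
Appendix~\ref{app:lem}.

\section{Complementarity relation and strong limit of pressure}\label{sec:p}

All our estimates come from one identity. Call $\beta:[0,K]\to\mathbb R$
\emph{admissible} if $\beta(a)=h(a^m)$, where $h$ is nondecreasing, Lipschitz and
piecewise $\mathcal C^1$. Then $\beta(u_m)\in\LH$. Let $B'=\beta$ and
$\varphi\in\mathcal C^1_c(\overline\Omega\times(0,T))$. The choice
$\phi=\beta(u_m)\varphi$ in \eqref{weak} and the chain rule (Lemma~\ref{chain})
give
\begin{equation}\label{ent}
\IQ\Big[-B(u_m)\partial_t\varphi+\nabla w_m\cdot\nabla\big(\beta(u_m)\varphi\big)\Big]
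=\IQ g(u_m)\nabla c_m\cdot\nabla\big(\beta(u_m)\varphi\big).
\end{equation}
Since $u_m$ is continuous in time, we may let $\varphi\to\mathbf 1_{(0,t)}$:
\begin{equation}\label{ent0}
\int_\Omega B(u_m(t))+\iint_{Q_t}\nabla w_m\cdot\nabla\beta(u_m)
=\int_\Omega B(u_{m,0})+\iint_{Q_t}g(u_m)\nabla c_m\cdot\nabla\beta(u_m).
\end{equation}

\begin{lemma}[Elementary estimates]\label{est}
The sequences $P_m$ and $w_m$ are bounded in $\LH$, and $\partial_tu_m$ is
bounded in $L^2(0,T;H^{-1})$. Moreover $\nabla w_m=u_m\nabla P_m$, and
\begin{gather}
\|\nabla P_m\|^2\le\frac C{m-2}+\IQ(K-u_m)\nabla c_m\cdot\nabla P_m,\label{energy}\\
\|f\|\le C\big(\|\nabla f\|+\|(1-u_m)_+f\|\big)\qquad\text{for }f\in\LH,\label{poinc}\\
(1-u_m)_+P_m\le\frac1{m-1},\qquad\|(u_m-1)_+\|\le\frac Cm.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
For $\sigma>0$, take $\beta(a)=\max\{a,\sigma\}^{m-2}$ and $B(0)=0$ in
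\eqref{ent0}. Put $P^\sigma=\frac m{m-1}\max\{u_m,\sigma\}^{m-1}$. On
$\{u_m>\sigma\}$ we have $\nabla w_m=u_m\nabla P^\sigma$ and
$u_m\nabla\beta(u_m)=\frac{m-2}m\nabla P^\sigma$. Elsewhere
$\nabla\beta(u_m)=\nabla P^\sigma=0$. Hence
\[
\|\nabla P^\sigma\|^2\le\frac m{m-2}\int_\Omega B(u_{m,0})
+\IQ(K-u_m)\nabla c_m\cdot\nabla P^\sigma .
\]
As $\sigma\to0$, $mB(u_{m,0})\to P_{m,0}$ and $P^\sigma\to P_m$ uniformly. Thus
$\nabla P^\sigma$ stays bounded in $L^2$ and converges weakly to $\nabla P_m$.
This proves \eqref{energy}, and $\nabla w_m=u_m\nabla P_m$ follows from the chain
rule. Since $\|\nabla c_m\|\le C$, we get $\|\nabla P_m\|\le C$.

At a fixed time, $\gamma=(1-u_m)_+$ takes values in $[0,1]$, and
$\int_\Omega\gamma\ge(1-\alpha)|\Omega|$ by conservation of mass. The mean
$f_\Omega$ of $f$ satisfies
$f_\Omega\int_\Omega\gamma=\int_\Omega\gamma f+\int_\Omega\gamma(f_\Omega-f)$,
so \eqref{poinc} follows from the Poincar\'e--Wirtinger inequality.

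The first part of \eqref{small} holds because $(1-a)a^{m-1}\le1/m$ on $[0,1]$.
With \eqref{poinc}, it bounds $P_m$, and hence $w_m\le KP_m$, in $\LH$. The
second part follows from $m(u_m-1)_+\le w_m$. Finally, \eqref{weak} bounds
$\partial_tu_m$.
\end{proof}

The embedding $L^2(\Omega)\subset H^{-1}$ is compact, so the Arzel\`a--Ascoli
theorem applies to $u_m$. We fix a subsequence for which \eqref{s1} holds and
\begin{equation}\label{conv}
u_m\to u_\infty\ \text{ in }\mathcal C([0,T];H^{-1}),\qquad
P_m\rightharpoonup P_\infty\ \text{ in }\LH .
\end{equation}
Then $u_\infty(0)=u_{\infty,0}$, $\partial_tu_\infty\in L^2(0,T;H^{-1})$, and
$c_m\to c_\infty:=Su_\infty$ in $\mathcal C([0,T];H^1(\Omega))$. Estimate
\eqref{ell} gives $c_\infty\in L^\infty(0,T;W^{2,q}(\Omega))$ and, by
interpolation, \eqref{s2}.

\begin{lemma}\label{lim}
The limit solves \eqref{hs}, and $w_m\rightharpoonup P_\infty$ in $\LH$. On the
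set $E=\{u_\infty=1\}$ we have $u_m\to1$ in $L^1(E)$. Consequently
\begin{equation}\label{sat}
(1-u_m)\sqrt{P_\infty},\quad(1-u_m)P_\infty,\quad(1-u_m)\nabla P_\infty
\ \longrightarrow\ 0\quad\text{in }L^2(Q_T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{small} and $u_m^2\le1+(K+1)(u_m-1)_+$, we have $u_\infty,\usq\le1$,
and so $c_\infty\le1$. Again by \eqref{small},
\[
|1-u_m|P_m\le\frac1{m-1}+(u_m-1)_+P_m\to0\quad\text{in }L^1(Q_T).
\]
Therefore $w_m=\frac{m-1}mu_mP_m$ has the same weak limit as $P_m$. Also, by
\eqref{conv},
\[
\IQ(1-u_\infty)P_\infty=\lim_{m\to\infty}\int_0^T\langle1-u_m,P_m\rangle\,dt=0 .
\]
The integrand is nonnegative, so $P_\infty=0$ a.e.\ outside $E$. The gradient of
a Sobolev function vanishes a.e.\ on its zero set, so $\nabla P_\infty=0$ a.e.\
outside $E$ too. On $E$,
\[
\iint_E|1-u_m|=\iint_E(1-u_m)+2\iint_E(u_m-1)_+\to0,
\]
and dominated convergence gives \eqref{sat}. Finally, the limit of \eqref{weak} is
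\begin{equation}\label{weaklim}
\int_0^T\langle\partial_tu_\infty,\phi\rangle\,dt+\IQ\nabla P_\infty\cdot\nabla\phi
=\IQ(Ku_\infty-\usq)\nabla c_\infty\cdot\nabla\phi
\end{equation}
for all $\phi\in\LH$. Together with $c_\infty=Su_\infty$, this completes
\eqref{hs}.
\end{proof}

\begin{proposition}[Complementarity relation]\label{comp}
For every $\varphi\in\mathcal C^1(\overline{Q_T})$,
\begin{equation}\label{crw}
\IQ\nabla P_\infty\cdot\nabla(P_\infty\varphi)
=(K-1)\IQ\nabla c_\infty\cdot\nabla(P_\infty\varphi)
=(K-1)\IQ(1-c_\infty)P_\infty\varphi .
\end{equation}
\end{proposition}

\begin{proof}
After a cut-off in time, we may assume that $\varphi$ vanishes near $t=0$ and
$t=T$. For $a\in[0,1]$ we have $P_\infty(a-u_\infty)=P_\infty(a-1)\le0$. So
Lemma~\ref{chain}, with $I=[0,1]$ and $B=0$, gives
$\int_0^T\langle\partial_tu_\infty,P_\infty\varphi\rangle\,dt=0$. Take
$\phi=P_\infty\varphi$ in \eqref{weaklim}. Outside $E$ we have $\nabla\phi=0$,
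and on $E$ we have $Ku_\infty-\usq=K-1$ by Lemma~\ref{lim}. This proves the first
equality. The second follows from $c_\infty=Su_\infty$ and
$u_\infty P_\infty=P_\infty$.
\end{proof}

\noindent\underline{\textbf{Proof of Theorem~\ref{th1}.}}
Relation \eqref{cr} is \eqref{crw}, and \eqref{s3} is part of \eqref{sat}. Only
\eqref{s4} remains. Since $(K-u_m)\nabla P_m=K\nabla P_m-\nabla w_m$ converges
weakly to $(K-1)\nabla P_\infty$, inequality \eqref{energy} and then \eqref{crw}
with $\varphi=1$ give
\[
\limsup_{m\to\infty}\|\nabla P_m\|^2
\le(K-1)\IQ\nabla c_\infty\cdot\nabla P_\infty=\|\nabla P_\infty\|^2 .
\]
Hence $\nabla P_m\to\nabla P_\infty$ in $L^2(Q_T)$. Now apply \eqref{poinc} to
$f=P_m-P_\infty$. The right-hand side tends to zero by \eqref{small} and
\eqref{sat}.\hfill$\square$

\medskip
We record one consequence of \eqref{s4} and \eqref{sat} for the next section:
\begin{equation}\label{gradw}
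\nabla w_m-\nabla P_\infty=u_m(\nabla P_m-\nabla P_\infty)+(u_m-1)\nabla P_\infty
\to0\quad\text{in }L^2(Q_T).
\end{equation}

\section{Strong limit of density}\label{sec:u}

The goal of this section is the following statement.

\begin{proposition}\label{noosc}
For every $K>0$, we have $\usq=u_\infty^2$ a.e.\ in $Q_T$.
\end{proposition}

We write $X=(x,t)$ and $Y=(y,s)$ for two points of $Q_T$. A function without a
tilde is evaluated at $X$, and a function with a tilde at $Y$. For
$a,b\in[0,K]$ we set
\[
A(a,b)=|a-b|,\qquad F(a,b)=\sgn(a-b)\big(g(a)-g(b)\big)=|a-b|(K-a-b).
\]
Both functions are continuous and symmetric, and $|F|\le KA$.

\subsection{Derivation of the two-point inequality}

Let $\beta$ be admissible and $R'=g\beta'$. Then $R(u_m)$ is a Lipschitz function
of $w_m$, and $\nabla R(u_m)=g(u_m)\nabla\beta(u_m)$. Testing the equation for
$c_m$ with $R(u_m)\varphi$, we see that the right-hand side of \eqref{ent} equals
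\begin{equation}\label{drift}
\IQ\Big[\big(g(u_m)\beta(u_m)-R(u_m)\big)\nabla c_m\cdot\nabla\varphi
+R(u_m)(u_m-c_m)\varphi\Big].
\end{equation}

\begin{lemma}\label{kato}
Let $0\le\psi\in\mathcal C_c^\infty(Q_T\times Q_T)$. With integrals taken over
$Q_T\times Q_T$,
\begin{align*}
-\int|u_m-\tilde u_m|\,(\partial_t+\partial_s)\psi
\le{}&\int F(u_m,\tilde u_m)
 \big(\nabla c_m\cdot\nabla_x\psi+\nabla\tilde c_m\cdot\nabla_y\psi\big)\\
&+2K^2\int\big(|u_m-\tilde u_m|+|c_m-\tilde c_m|\big)\psi\\
&+\int|\nabla w_m-\nabla\tilde w_m|\,|(\nabla_x+\nabla_y)\psi| .
\end{align*}
\end{lemma}

\begin{proof}
We omit the index $m$. Fix $Y$, put $k=\tilde u$, and choose
$\beta(a)=\tanh\big((a^m-k^m)/\sigma\big)$ with $B(k)=R(k)=0$. As $\sigma\to0$,
we have, pointwise and boundedly,
\[
\beta(a)\to\sgn(a-k),\qquad B(a)\to|a-k|,\qquad
R(a)=\int_k^ag\,d\beta\to g(k)\sgn(a-k).
\]
In particular $g(a)\beta(a)-R(a)\to F(a,k)$.

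Write \eqref{ent} for $\varphi=\psi(\cdot,Y)$, with its right-hand side in the
form \eqref{drift}, and integrate in $Y$. Do the same with the roles of $X$ and
$Y$ exchanged, and add the two identities. With
$H=\tanh\big((w-\tilde w)/\sigma\big)$, the diffusion terms on the left sum to
\[
\int\big[\nabla w\cdot\nabla_x(H\psi)-\nabla\tilde w\cdot\nabla_y(H\psi)\big]
=\int(\nabla w-\nabla\tilde w)\cdot(\nabla_x+\nabla_y)(H\psi).
\]
The two added terms integrate to zero, because $\nabla w$ does not depend on $y$,
$\nabla\tilde w$ does not depend on $x$, and $\psi$ has compact support. Now
$(\nabla_x+\nabla_y)H$ is a nonnegative multiple of $\nabla w-\nabla\tilde w$, and
$|H|\le1$. So the last integral is at least
$-\int|\nabla w-\nabla\tilde w|\,|(\nabla_x+\nabla_y)\psi|$.

In all other terms we let $\sigma\to0$. This gives the claimed inequality, with
its second line replaced by
\[
\int\sgn(u-\tilde u)\big[g(\tilde u)(u-c)-g(u)(\tilde u-\tilde c)\big]\psi .
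\]
The bracket equals $(g(\tilde u)-g(u))(u-c)+g(u)(u-\tilde u-c+\tilde c)$. We
conclude with $|g'|\le K$, $|u-c|\le K$ and $0\le g\le K^2/4$.
\end{proof}

\subsection{Passing to the limit and merging the two points}

After a further extraction, which does not change $u_\infty$ or $\usq$, the
sequence $u_m$ has a Young measure $\nu_X$ (Lemma~\ref{young}). For
$\Phi\in\mathcal C([0,K]^2)$, put
\[
\overline\Phi(X,Y)=\iint\Phi(a,b)\,d\nu_X(a)\,d\nu_Y(b),
\qquad\text{and let}\qquad W(X)=\overline A(X,X).
\]
Since $\iint(a-b)^2\,d\nu_X(a)\,d\nu_X(b)=2(\usq-u_\infty^2)$, we have
\begin{equation}\label{var}
W^2\le2\big(\usq-u_\infty^2\big)\le KW,\qquad|\overline F(X,X)|\le KW\le K^2 .
\end{equation}

\begin{lemma}\label{merge}
For every Lipschitz function $\varphi\ge0$ with compact support in $Q_T$,
\begin{equation}\label{local}
-\IQ W\partial_t\varphi\le3K^2\IQ W\varphi+K^2\IQ|\nabla c_\infty\cdot\nabla\varphi| .
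\end{equation}
\end{lemma}

\begin{proof}
By mollification we may take $\varphi$ smooth. Let $\rho\ge0$ be smooth,
supported in the unit ball of $\mathbb R^{n+1}$, with integral one. For small
$\varepsilon>0$, apply Lemma~\ref{kato} to
\[
\psi(X,Y)=\varphi(X)\,\varepsilon^{-n-1}\rho\big((X-Y)/\varepsilon\big).
\]
The operators $\partial_t+\partial_s$ and $\nabla_x+\nabla_y$ act only on the
factor $\varphi$. Let $m\to\infty$, using Lemma~\ref{young}(i), \eqref{s2} and
\eqref{gradw}. Then substitute $Y=X-\varepsilon Z$, where $Z=(z,\tau)$. With
$\rho=\rho(Z)$ and integrals in $dX\,dZ$, we obtain
\begin{align*}
-\int\overline A\,\rho\,\partial_t\varphi\le{}&
\int\overline F\Big(\rho\,\nabla c_\infty\cdot\nabla\varphi
+\varphi\,\frac{\nabla c_\infty-\nabla\tilde c_\infty}{\varepsilon}\cdot\nabla_z\rho\Big)\\
&+2K^2\int\big(\overline A+|c_\infty-\tilde c_\infty|\big)\rho\,\varphi
+\int|\nabla P_\infty-\nabla\tilde P_\infty|\,\rho\,|\nabla\varphi| .
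\end{align*}

Now let $\varepsilon\to0$. The following limits hold in
$L^2(\operatorname{supp}\varphi)$ for each $Z$, with norms bounded uniformly in
$|Z|\le1$. By Lemma~\ref{young}(ii), $\overline A\to W$ and
$\overline F\to\overline F(X,X)$. By continuity of translations,
$\tilde c_\infty\to c_\infty$ and $\nabla\tilde P_\infty\to\nabla P_\infty$.
Finally, $\partial_tc_\infty=S\partial_tu_\infty\in\LH$, so $\nabla c_\infty$
belongs to $H^1_{\rm loc}(Q_T)$ in space and time jointly, and
\[
\frac{\nabla c_\infty-\nabla\tilde c_\infty}{\varepsilon}
\to D^2c_\infty\,z+\tau\,\partial_t\nabla c_\infty .
\]
An integration by parts in $z$ shows that
\[
\int\big(D^2c_\infty\,z+\tau\,\partial_t\nabla c_\infty\big)\cdot\nabla_z\rho\,dZ
=-\Delta c_\infty=u_\infty-c_\infty .
\]
We arrive at
\[
-\IQ W\partial_t\varphi\le
\IQ\overline F(X,X)\big(\nabla c_\infty\cdot\nabla\varphi+(u_\infty-c_\infty)\varphi\big)
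+2K^2\IQ W\varphi .
\]
Inequality \eqref{local} follows from \eqref{var} and $|u_\infty-c_\infty|\le K$.
\end{proof}

\subsection{Absence of oscillations}

\noindent\underline{\textbf{Proof of Proposition~\ref{noosc}.}}
Put $\omega(t)=\int_\Omega W(x,t)\,dx$. By \eqref{var}, it suffices to show that
$\omega=0$ a.e.

\medskip
\noindent\emph{Step 1, no oscillation enters through the boundary.}
Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and
$\zeta_\delta=\min\{1,(d/\delta-1)_+\}$. For a.e.\ $x$ we have
$\nabla d(x)=-\vec n(\bar x)$, where $\bar x$ is a boundary point nearest to $x$.
By \eqref{ell} with $q=2n$, $\nabla c_\infty(t)$ is bounded in
$\mathcal C^{1/2}(\overline\Omega)$. Its normal component vanishes on
$\partial\Omega$, so $|\nabla c_\infty\cdot\nabla d|\le Cd^{1/2}$. Since
$|\{d<2\delta\}|\le C\delta$, this gives
\begin{equation}\label{cut}
\IQ|\nabla c_\infty\cdot\nabla\zeta_\delta|\to0\qquad\text{as }\delta\to0 .
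\end{equation}
Take $\varphi=\theta(t)\zeta_\delta(x)$ in \eqref{local}, with
$0\le\theta\in\mathcal C_c^\infty(0,T)$, and let $\delta\to0$. We get
$\omega'\le3K^2\omega$ in $\mathcal D'(0,T)$. Thus $e^{-3K^2t}\omega(t)$ agrees
a.e.\ with a nonincreasing function.

\medskip
\noindent\emph{Step 2, there is no oscillation initially.}
Take $\beta(a)=\max\{a,\sigma\}$ and $R(0)=0$ in \eqref{ent0}. The dissipation is
nonnegative, and the last integral equals
$\iint_{Q_t}R(u_m)(u_m-c_m)\le K^4|\Omega|t$. As $\sigma\to0$ we find
\[
\int_\Omega u_m(t)^2\le\int_\Omega u_{m,0}^2+2K^4|\Omega|t .
\]
Let $m\to\infty$ and use \eqref{a3} and \eqref{var}. For a.e.\ $t$,
\[
\frac{\omega(t)^2}{2|\Omega|}\le\int_\Omega\big(\usq-u_\infty^2\big)(t)
\le\int_\Omega u_{\infty,0}^2-\int_\Omega u_\infty(t)^2+2K^4|\Omega|t .
\]
By \eqref{conv}, $u_\infty(t)\rightharpoonup u_{\infty,0}$ in $L^2(\Omega)$ as
$t\to0$. So the upper limit of the right-hand side is at most zero, and
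$\operatorname*{ess\,lim}_{t\to0}\omega(t)=0$. With Step 1, this gives
$\omega=0$ a.e.\hfill$\square$

\medskip
\noindent\underline{\textbf{Proof of Theorem~\ref{th2}.}}
By \eqref{s1} and Proposition~\ref{noosc},
$\|u_m-u_\infty\|^2\to\IQ(\usq-u_\infty^2)=0$. As $0\le u_m\le K$, this proves
\eqref{s5}.

If $K\le1$, then \eqref{crw} with $\varphi=1$ gives
$\|\nabla P_\infty\|^2=(K-1)\IQ(1-c_\infty)P_\infty\le0$. By \eqref{poinc} and
\eqref{sat}, $\|P_\infty\|\le C\|(1-u_m)P_\infty\|\to0$. Hence $P_\infty=0$, and
\eqref{hs} reduces to \eqref{hks}.\hfill$\square$

\section{Conclusion and perspectives}
The incompressible limit of \eqref{ks} follows from the single identity
\eqref{ent}, used with three choices of $\beta$. The threshold $K=1$ plays no
role in the compactness. It enters only at the end, through the sign of the
right-hand side of \eqref{crw}. For $K>1$, the limit therefore solves the closed
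Hele-Shaw type equation
\[
\partial_tu_\infty=\Delta P_\infty-\nabla\cdot\big(u_\infty(K-u_\infty)\nabla c_\infty\big).
\]

Our argument compares a solution with itself, so the same drift appears at both
points. It gives no rate of convergence, and it does not decide whether the
limit is independent of the subsequence. For the latter, one would have to
compare solutions with different drifts.

\appendix
\section{Preliminary lemmas}\label{app:lem}

The first lemma is the usual chain rule for degenerate parabolic equations;
compare \cite{AL,Ca}.

\begin{lemma}\label{chain}
Let $B$ be continuous and convex on a compact interval $I$. Let $v:Q_T\to I$ be
measurable with $\partial_tv\in L^2(0,T;H^{-1})$, and let $z\in\LH$. Assume that,
a.e.\ in $Q_T$, $z(a-v)\le B(a)-B(v)$ for all $a\in I$. Then
\[
\int_0^T\langle\partial_tv,z\varphi\rangle\,dt=-\IQ B(v)\partial_t\varphi
\qquad\text{for all }\varphi\in\mathcal C_c^1(\overline\Omega\times(0,T)).
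\]
\end{lemma}

\begin{proof}
By linearity we may assume $\varphi\ge0$. For small $h\ne0$, the choice
$a=v(t+h)$ gives
\[
\IQ\big(v(t+h)-v(t)\big)z(t)\varphi(t)\le\IQ B(v(t))\big(\varphi(t-h)-\varphi(t)\big).
\]
The difference quotients of $v$ converge to $\partial_tv$ in
$L^2_{\rm loc}(0,T;H^{-1})$. Dividing by $|h|$ and letting $h\to0^+$ and
$h\to0^-$ yields the two opposite inequalities.
\end{proof}

We recall the existence theorem for Young measures \cite{Ba}. Given measurable
functions $u_m:Q_T\to[0,K]$, there are a subsequence and a measurable family of
probability measures $\nu_X$ on $[0,K]$ such that
$f(u_m)\rightharpoonup\int f\,d\nu_X$ weakly-$*$ in $L^\infty(Q_T)$ for every
continuous $f$.

\begin{lemma}\label{young}
Along this subsequence, the following holds for every
$\Phi\in\mathcal C([0,K]^2)$.
\begin{itemize}
\item[(i)] $\Phi(u_m(X),u_m(Y))\rightharpoonup\overline\Phi(X,Y)$ weakly-$*$ in
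$L^\infty(Q_T\times Q_T)$.
\item[(ii)] $\overline\Phi(X,X+h)\to\overline\Phi(X,X)$ in $L^2_{\rm loc}(Q_T)$ as
$h\to0$ in $\mathbb R^{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements are linear in $\Phi$ and stable under uniform limits. By the
Weierstrass theorem, we may take $\Phi(a,b)=a^ib^j$. Then
$\overline\Phi(X,Y)=\mu_i(X)\mu_j(Y)$, where $\mu_i$ is the weak limit of $u_m^i$.
For (i), test with products $\phi_1(X)\phi_2(Y)$, whose span is dense in
$L^1(Q_T\times Q_T)$. Statement (ii) is the continuity of translations for $\mu_j$.
\end{proof}

\section{Domains without global $W^{2,q}$ regularity}\label{app:C1}

This appendix is not needed when \eqref{ell} holds. Let $\Omega$ be an arbitrary
bounded $\mathcal C^1$ domain. We show that both theorems remain true, with
$c_\infty$ bounded in $W^{2,q}$ on compact subsets of $\Omega$, and with
$\nabla c_\infty\cdot\vec n=0$ taken as a nontangential limit.

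Interior elliptic regularity gives the local bound, which is all that
Lemma~\ref{merge} requires. Apart from this, \eqref{ell} was used twice: to bound
$\nabla c_m(t)$ in every $L^p(\Omega)$ for \eqref{s2}, and to prove \eqref{cut}.
Both facts follow from a theorem of Fabes, Jodeit and Rivi\`ere \cite{FJR}; see
\cite{HMT} for $n=2$ and for disconnected boundaries.

\begin{quote}
\emph{Let $2\le p<\infty$, and let $h\in H^1(\Omega)$ be harmonic with Neumann
datum $\kappa\in L^p(\partial\Omega)$. Then the nontangential maximal function
of $\nabla h$ satisfies
$\|(\nabla h)^*\|_{L^p(\partial\Omega)}\le C_p\|\kappa\|_{L^p(\partial\Omega)}$.
For a.e.\ $x'\in\partial\Omega$, $\nabla h(x)\cdot\vec n(x')\to\kappa(x')$ as
$x\to x'$ nontangentially.}
\end{quote}

Let $c=Sf$ with $0\le f\le K$, and let $N$ be the Newtonian potential of
$(f-c)\mathbf 1_\Omega$. Then $N\in\mathcal C^1(\mathbb R^n)$ and
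$|\nabla N|\le C$ on $\overline\Omega$. The function $h=c-N$ is harmonic with
Neumann datum $-\nabla N\cdot\vec n$. Hence
$\|(\nabla c)^*\|_{L^p(\partial\Omega)}\le C_p$, and so
$\|\nabla c\|_{L^p(\Omega)}\le C_p$. Moreover $\nabla c(x)\cdot\vec n(x')\to0$
nontangentially for a.e.\ $x'$.

Cover $\partial\Omega$ by finitely many graph patches $\Sigma_j$, with inward
transversal directions $e_j$. For small $\delta$,
\[
\int_\Omega|\nabla c\cdot\nabla\zeta_\delta|
\le\frac C\delta\sum_j\int_0^{C\delta}\!\!\int_{\Sigma_j}
|\nabla c\cdot\nabla d|(x'+re_j)\,dS(x')\,dr .
\]
The normal is continuous, so $\nabla d(x'+re_j)\to-\vec n(x')$ as $r\to0$. The
integrand therefore tends to zero for a.e.\ $x'$, and it is dominated by
$(\nabla c)^*(x')$. Thus the left-hand side is bounded uniformly in $f$ and
$\delta$, and it tends to zero with $\delta$. Taking $f=u_\infty(t)$ and using
dominated convergence in $t$ gives \eqref{cut}.

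\end{document}
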